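\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title[A short proof for a model of wealth]{A short proof of existence and uniqueness for a mean field games model of household wealth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{abstract}
We give a short proof of Ambrose's small-time existence and uniqueness theorems for the relaxed form of the household wealth model of Achdou, Buera, Lasry, Lions, and Moll. When wealth is measured by its value at the final date, the interest rate drops out of both partial differential equations, leaving behind one scalar function of time, a discount factor. Given this function, the two equations can be solved one after the other, and the function itself is the fixed point of a contraction. The hypotheses and the regularity of the solutions are those of the original theorems. We also bound the discount factor a priori, so that the time horizon for uniqueness depends on the data alone.
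\end{abstract}

\maketitle

\section{Introduction}

Among the macroeconomic models put forward by Achdou, Buera, Lasry, Lions, and Moll \cite{ABLLM} is one in which a continuum of households, each with wealth $a$ and random income $z,$ lend to and borrow from one another at an interest rate $r(t).$ It descends from the models of Aiyagari, Bewley, and Huggett \cite{aiyagari}, \cite{bewley}, \cite{huggett}. The value function $v$ of a household and the density $g$ of households satisfy
\begin{equation}\label{vEq}
\partial_{t}v+\frac{1}{2}\sigma^{2}\partial_{zz}v+\mu\partial_{z}v+(z+ra)\partial_{a}v+H(\partial_{a}v)-\rho v=0,
\end{equation}
\begin{equation}\label{gOriginal}
\partial_{t}g-\frac{1}{2}\partial_{zz}(\sigma^{2}g)+\partial_{z}(\mu g)+\partial_{a}\big((z+ra+H'(\partial_{a}v))g\big)=0.
\end{equation}
Here $t\in[0,T],$ $a\in\mathbb{R},$ and $z\in I=[z_{min},z_{max}].$ The constant $\rho$ is the discount rate, $H$ is the Hamiltonian, and $\sigma(z)$ and $\mu(z)$ are smooth functions on $I$ which vanish at both endpoints. One prescribes $g$ at time $0$ and $v$ at time $T.$ The interest rate is a further unknown, and the solution is required to obey the moment conditions
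\begin{equation}\label{moments}
\iint g\ dadz=1,\qquad \iint ag\ dadz=0.
\end{equation}
The second condition says that the market for loans clears.

Ambrose \cite{ambrose} studied solutions for which $g$ has compact support. He replaced market clearing by one of its consequences, proved that the resulting relaxed problem has a unique solution in Sobolev spaces when $T$ is small, and deduced that the original problem can fail to have a solution. Our purpose is to prove these results more simply.

The system is a mean field game in the sense of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}; see \cite{AHLLM} for its economics. Time-dependent equilibria have recently been constructed in two neighboring settings. Ndiaye \cite{ndiaye} treats two income states and a borrowing limit, for arbitrary horizons, when the supply of bonds is large. Chen, Ellingsrud, Harang, Irarrazabal, and Mayorcas \cite{chen} treat overlapping generations with short lifespans by means of forward-backward stochastic equations. Both find the interest rate as a fixed point, and both work with a nonzero net supply of assets. For the relaxed problem, the only earlier proof we know of is the one in \cite{ambrose}.

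That proof iterates five quantities at once and carries six bounds through an induction. It smooths the data, mollifies the equations on an enlarged domain, and cuts off the unbounded drift $ra.$ Uniqueness then takes a separate argument. We make the whole problem an equation for one scalar function instead, by two observations.
\begin{enumerate}
\item After a dilation of $a$ and a normalization of $\partial_{a}v,$ the equations contain $r$ only through the discount factor $f(t)=\exp\int_{t}^{T}(r-\rho).$ For given $f$ they are solved in turn, and the maximum principle supplies the positive lower bounds that are needed.
\item The formula for $r$ in \cite{ambrose} collapses to one with no derivatives of $g$ and no derivatives with respect to $a.$ It is therefore unaffected by the dilation, and it is easily seen to be Lipschitz in $f.$
\end{enumerate}
A single application of the contraction mapping theorem to $f$ then yields both existence and uniqueness.

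The ingredients have precedents. From \cite{ambrose} we take the formulation, including $f,$ the integration by parts in Lemma \ref{energyLemma}, and the norms in which differences are measured. Valuing wealth at a fixed date is a standard device in economics. It is used for a comparison principle in \cite{ndiaye}, and dilations at a constant rate are applied to discounted mean field games in \cite{continelli}. The short formula for $r$ is the classical consumption Euler equation, averaged over households. To solve the individual equations we use Galerkin's method with a basis of the kind introduced by Temam \cite{temam}, in a form close to that of Kato and Lai \cite{KL}; we include the proof.

Sections \ref{formulationSection} and \ref{rateSection} set up the relaxed problem and shorten the formula for the interest rate. Section \ref{changeSection} contains the change of variables, and in Section \ref{boundsSection} we solve the equations for a given $f.$ The main results are Theorem \ref{existenceTheorem} (existence) in Section \ref{fixedPointSection} and Theorem \ref{uniquenessTheorem} (uniqueness) in Section \ref{uniquenessSection}. In Section \ref{discussionSection} we recover nonexistence for the original problem.

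\section{Formulation}\label{formulationSection}

The Hamiltonian is $H(p)=\max_{c\geq0}(u(c)-cp),$ where the utility $u$ is smooth on $(0,\infty),$ $u''<0,$ and $u'$ has range $(0,\infty).$ Thus $H'=-(u')^{-1}.$ We will use only that
\[
H\in C^{\infty}(0,\infty),\qquad H''>0.
\]
We write
\[
\cL\phi=\tfrac{1}{2}\sigma^{2}\partial_{zz}\phi+\mu\partial_{z}\phi,\qquad
\cL^{*}\phi=\tfrac{1}{2}\partial_{zz}(\sigma^{2}\phi)-\partial_{z}(\mu\phi).
\]
Because $\sigma^{2},$ $(\sigma^{2})',$ and $\mu$ vanish at the ends of $I,$ these operators are adjoint on $I$ without any boundary conditions.

Following \cite{ambrose}, we put $w=\partial_{a}v=y+f(t)w_{\infty},$ with $w_{\infty}$ a constant and $y$ compactly supported, and we consider the system
\begin{align}
&f'=(\rho-r)f, && f(T)=1,\label{fEq}\\
&\partial_{t}y+\cL y+(z+ra+H'(w))\partial_{a}y=(\rho-r)y, && y(T)=y_{T},\label{yEq}\\
&\partial_{t}g-\cL^{*}g+\partial_{a}\big((z+ra+H'(w))g\big)=0, && g(0)=g_{0}.\label{gEq}
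\end{align}
Given \eqref{fEq}, equation \eqref{yEq} is equivalent to the $a$-derivative of \eqref{vEq},
\begin{equation}\label{wEq}
\partial_{t}w+\cL w+(z+ra+H'(w))\partial_{a}w=(\rho-r)w,\qquad w(T)=w_{T}:=y_{T}+w_{\infty}.
\end{equation}

The following hypotheses, which are those of \cite{ambrose}, are in force throughout.
\begin{quote}
(H) The number $s\geq4$ is an integer, $A>0,$ $w_{\infty}>0,$ and $D=[-3A,3A]\times I.$ The functions $y_{T}\in H^{s+1}(D)$ and $g_{0}\in H^{s}(D)$ are supported in $(-A,A)\times I,$ $g_{0}$ is a probability density, and $m:=\min_{D}w_{T}>0.$
\end{quote}
We also set $M=\max_{D}w_{T}.$ By \emph{the data} we mean the objects in (H) together with $I,$ $\sigma,$ $\mu,$ $\rho,$ and $H,$ but not $T.$

Let
\[
X^{k}=L^{\infty}([0,T];H^{k})\cap\bigcap_{k'<k}C([0,T];H^{k'}).
\]
By interpolation, a function is in $X^{k}$ exactly when it is bounded in $H^{k}$ and continuous in time with values in $L^{2}.$ By a \emph{solution} we mean functions $y\in X^{s+1}(D),$ $g\in X^{s}(D),$ $f\in C^{1}([0,T]),$ and $r\in C([0,T])$ which satisfy \eqref{fEq}--\eqref{gEq}, with $y$ and $g$ supported in $(-2A,2A)\times I.$ It is understood that $w>0,$ since otherwise $H'(w)$ is undefined. As $H^{k'}\subset C^{2}$ for $k'>3,$ solutions are classical. We extend $y,$ $g,$ and their data by zero to $\mathbb{R}\times I,$ and integrals without limits are over both spatial variables.

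\section{The interest rate and the relaxed problem}\label{rateSection}

For any solution, and any $\phi$ which is $C^{1}$ in time and $C^{2}$ in space, \eqref{gEq} gives
\begin{equation}\label{test}
\frac{d}{dt}\int\phi g=\int\big(\partial_{t}\phi+\cL\phi+(z+ra+H'(w))\partial_{a}\phi\big)g.
\end{equation}
The choice $\phi=1$ shows that $\int g=1.$ The choice $\phi=a$ shows that
\[
\cC'=r\cC+\cQ,\qquad\text{where}\quad \cC=\int ag,\quad \cQ=\int(z+H'(w))g.
\]
Market clearing, $\cC\equiv0,$ thus forces $\cQ\equiv0.$ The relaxation in \cite{ambrose} asks only that $\cQ$ be constant.

To differentiate $\cQ,$ take $\phi=z+H'(w)$ in \eqref{test}, and use \eqref{wEq} and the chain rule
\begin{equation}\label{chain}
\cL(H'(w))=H''(w)\cL w+\tfrac{1}{2}\sigma^{2}H'''(w)(\partial_{z}w)^{2}.
\end{equation}
The result is $\cQ'=(\rho-r)K+N,$ where
\begin{equation}\label{KN}
K=\int wH''(w)g,\qquad N=\int\Big(\mu+\tfrac{1}{2}\sigma^{2}H'''(w)(\partial_{z}w)^{2}\Big)g.
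\end{equation}
Accordingly, a \emph{solution of the relaxed problem} is a solution for which $K\neq0$ and
\begin{equation}\label{rEq}
r=\rho+\frac{N}{K}
\end{equation}
at all times.

This is the same condition as the equation $r=P/K$ of \cite{ambrose}, in which
\begin{multline*}
P=-\int z\partial_{z}(\mu g)+\int gH''(w)\big(\rho w-\cL w-H'(w)\partial_{a}w\big)\\
+\int H'(w)\big(\cL^{*}g-\partial_{a}(gH'(w))\big).
\end{multline*}
Indeed, integration by parts turns the first term into $\int\mu g$ and the last into $\int g\big(\cL(H'(w))+H'(w)H''(w)\partial_{a}w\big),$ and then \eqref{chain} gives $P=\rho K+N.$ Note also that $P/K$ is automatically continuous for $y,$ $g,$ and $f$ in the spaces above, so that requiring $r$ to be continuous is no restriction.

\section{Removing the interest rate from the equations}\label{changeSection}

For a positive continuous function $f,$ let $q(t)=e^{\rho(T-t)}f(t).$ If \eqref{fEq} holds, then $q(t)=\exp\int_{t}^{T}r,$ so $x=q(t)a$ is what the wealth $a$ will be worth at time $T.$ We introduce new unknowns $W(t,x,z)$ and $G(t,x,z)$ by
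\begin{equation}\label{change}
w(t,a,z)=f(t)W(t,q(t)a,z),\qquad g(t,a,z)=q(t)G(t,q(t)a,z).
\end{equation}
From $f'=(\rho-r)f$ and $q'=-rq$ we obtain
\[
\partial_{t}w+ra\partial_{a}w-(\rho-r)w=f\partial_{t}W,\qquad \partial_{t}g+\partial_{a}(rag)=q\partial_{t}G.
\]
These expressions account for every occurrence of $r.$ Hence, given \eqref{fEq}, equations \eqref{wEq} and \eqref{gEq} are equivalent to
\begin{align}
&\partial_{t}W+\cL W+b\,\partial_{x}W=0, && W(T)=w_{T},\label{WEq}\\
&\partial_{t}G-\cL^{*}G+\partial_{x}(bG)=0, && G(0,x,z)=q(0)^{-1}g_{0}(x/q(0),z),\label{GEq}
\end{align}
where
\[
b=q\,\big(z+H'(fW)\big).
\]
Since $g\,da=G\,dx$ and \eqref{KN} contains no $a$-derivatives, $K$ and $N$ are given by \eqref{KN} with $(fW,G)$ in place of $(w,g).$ Equations \eqref{fEq} and \eqref{rEq} now combine into
\begin{equation}\label{fixedPoint}
f(t)=\exp\int_{t}^{T}\frac{N}{K}\ dt'.
\end{equation}
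We will solve \eqref{WEq} and then \eqref{GEq} for a given $f,$ which need only be continuous, and afterwards solve \eqref{fixedPoint}.

\section{Existence and bounds for a given discount factor}\label{boundsSection}

As $W-w_{\infty}$ and $G$ are to be compactly supported, we may take $x$ to be periodic. For $\Lambda>0$ let $\Omega=[-\Lambda,\Lambda]\times I,$ with the sides $x=\pm\Lambda$ identified. We give $H^{k}=H^{k}(\Omega)$ the inner product $(\phi,\psi)_{k}=\sum_{|\alpha|\leq k}\int\partial^{\alpha}\phi\,\partial^{\alpha}\psi,$ with norm $\|\cdot\|_{k}.$ Besides Sobolev embedding, interpolation, and Rellich's theorem, we use one standard fact \cite[Chapter 13]{taylor}: if $h\in C^{\infty}(\mathbb{R})$ and $k\geq2$ is an integer, then $\phi\mapsto h(\phi)$ takes bounded subsets of $H^{k}$ to bounded subsets of $H^{k}.$

Once time is reversed in \eqref{WEq}, both of our equations have the form $\partial_{t}\phi=\cA\phi,$ where
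\[
\cA\phi=\tfrac{1}{2}\sigma^{2}\partial_{zz}\phi+\beta\partial_{z}\phi+b\partial_{x}\phi+\gamma\phi
\]
and $\beta\in C^{\infty}(I)$ vanishes at both endpoints. For $W$ we have $\beta=\mu$ and $\gamma=0.$ For $G$ we have $\beta=(\sigma^{2})'-\mu$ and $\gamma=\frac{1}{2}(\sigma^{2})''-\mu'-\partial_{x}b,$ and the coefficient of $\partial_{x}\phi$ is $-b.$ In the next two lemmas $b$ and $\gamma$ are general coefficients.

\begin{lemma}\label{energyLemma}
Let $k\geq0$ be an integer and $n=\max\{k,4\}.$ If $b,\gamma\in H^{n}$ and $\phi\in H^{k+2},$ then
\[
(\cA\phi,\phi)_{k}\leq C(1+\|b\|_{n}+\|\gamma\|_{n})\|\phi\|_{k}^{2},
\]
where $C$ depends only on $k,$ $\sigma,$ $\beta,$ and $\Omega.$
\end{lemma}

\begin{proof}
Since $\sigma$ and $\beta$ vanish on $\partial\Omega,$ every $\psi\in H^{2}$ satisfies
\begin{multline}\label{parts}
\int\psi\Big(\tfrac{1}{2}\sigma^{2}\partial_{zz}\psi+\beta\partial_{z}\psi+b\partial_{x}\psi\Big)\\
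=-\frac{1}{2}\int\sigma^{2}(\partial_{z}\psi)^{2}-\frac{1}{2}\int\big((\beta-\sigma\sigma')'+\partial_{x}b\big)\psi^{2}.
\end{multline}
Let $\psi=\partial_{x}^{i}\partial_{z}^{j}\phi$ with $i+j\leq k.$ By the Leibniz rule,
\[
\partial_{x}^{i}\partial_{z}^{j}\cA\phi=\tfrac{1}{2}\sigma^{2}\partial_{zz}\psi+(\beta+j\sigma\sigma')\partial_{z}\psi+b\partial_{x}\psi+S,
\]
where each term of $S$ is a derivative of a coefficient times a derivative of $\phi,$ both of order at most $k.$ The derivatives of $\sigma^{2}$ and $\beta$ are bounded. In a term involving $b$ or $\gamma,$ the two orders sum to at most $k+1.$ So either the coefficient carries at most two derivatives or $\phi$ carries at most $k-2,$ and we estimate that factor in $L^{\infty}$ using $H^{2}\subset L^{\infty}.$ This gives $\|S\|_{0}\leq C(1+\|b\|_{n}+\|\gamma\|_{n})\|\phi\|_{k}.$ Now apply \eqref{parts} with $\beta+j\sigma\sigma'$ in place of $\beta,$ and sum over $i$ and $j.$
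\end{proof}

Combined with Stampacchia's truncation, the same computation gives the maximum principle and finite speed of propagation in $x.$

\begin{lemma}\label{comparisonLemma}
Let $\phi\in C([0,T];H^{2})\cap C^{1}([0,T];L^{2})$ solve $\partial_{t}\phi=\cA\phi,$ where $b$ and $\gamma$ may depend on time, $|b|\leq B,$ and $\partial_{x}b$ and $\gamma$ are bounded. If $\phi(0)\leq0,$ then $\phi(t)\leq0$ for all $t.$ If $\phi(0)=0$ for $|x|>\ell,$ then $\phi(t)=0$ for $|x|>\ell+Bt.$
\end{lemma}

\begin{proof}
Let $\eta=1$ or $\eta=(|x|-\ell-Bt)_{+}.$ In both cases $\eta$ is Lipschitz on $[0,T]\times\Omega$ and $\partial_{t}\eta+B|\partial_{x}\eta|=0$ almost everywhere. Multiply the equation by $2\eta\phi_{+}$ and integrate by parts as in \eqref{parts}, using $\nabla\phi_{+}=1_{\{\phi>0\}}\nabla\phi.$ We get
\[
\frac{d}{dt}\int\eta\phi_{+}^{2}\leq\int(\partial_{t}\eta-b\partial_{x}\eta)\phi_{+}^{2}+C\int\eta\phi_{+}^{2}\leq C\int\eta\phi_{+}^{2}.
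\]
So $\eta\phi_{+}$ vanishes at all times if it vanishes initially. The first weight proves the first claim, and the second weight, applied to $\phi$ and to $-\phi,$ proves the second.
\end{proof}

The next lemma turns an energy inequality into a solution.

\begin{lemma}\label{galerkinLemma}
Let $k\geq3$ be an integer, $\phi_{0}\in H^{k},$ $R\geq\|\phi_{0}\|_{k}+1,$ and $C_{0}>0.$ Let $F:[0,T]\times H^{2}\to L^{2}$ be continuous, and Lipschitz in its second argument on bounded sets, uniformly in $t.$ Suppose that $F(t,\phi)\in H^{k}$ and $(F(t,\phi),\phi)_{k}\leq C_{0}$ whenever $\phi\in C^{\infty}(\Omega)$ and $\|\phi\|_{k}\leq R.$ If $2C_{0}T<1,$ then the problem $\partial_{t}\phi=F(t,\phi),$ $\phi(0)=\phi_{0}$ has a solution $\phi\in X^{k}$ with $\|\phi(t)\|_{k}\leq R$ for all $t.$
\end{lemma}

\begin{proof}
The inclusion $H^{k}\subset L^{2}$ is compact and dense. By the spectral theorem, $L^{2}$ has an orthonormal basis of functions $e_{j}\in H^{k}$ such that
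\[
(e_{j},\psi)_{k}=\lambda_{j}(e_{j},\psi)_{0}\qquad\text{for all }\psi\in H^{k},
\]
and the eigenspaces are finite-dimensional. Each Fourier component of $e_{j}$ with respect to $x$ lies in the same eigenspace, so only finitely many are nonzero. Their coefficients solve linear ordinary differential equations in $z,$ of order $2k,$ with constant coefficients. Thus $e_{j}$ is smooth up to the boundary. Moreover, the $L^{2}$ projection $\Pi_{n}$ onto the span of $e_{1},\dots,e_{n}$ is also orthogonal in $H^{k}.$

In this span, solve the ordinary differential equation $\partial_{t}\phi^{n}=\Pi_{n}F(t,\phi^{n})$ with $\phi^{n}(0)=\Pi_{n}\phi_{0}.$ As long as $\|\phi^{n}\|_{k}\leq R$ we have
\[
\frac{d}{dt}\|\phi^{n}\|_{k}^{2}=2(F(t,\phi^{n}),\phi^{n})_{k}\leq2C_{0}.
\]
Since $\|\phi_{0}\|_{k}^{2}+2C_{0}T<R^{2},$ the function $\phi^{n}$ exists on $[0,T]$ with $\|\phi^{n}\|_{k}\leq R,$ and so $\partial_{t}\phi^{n}$ is bounded in $L^{2}.$ By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];L^{2}),$ hence in $C([0,T];H^{2})$ by interpolation. The limit obeys the same bound in $H^{k}.$ Letting $n\to\infty$ in $\phi^{n}(t)=\Pi_{n}\big(\phi_{0}+\int_{0}^{t}F(t',\phi^{n})\,dt'\big)$ shows that it solves the problem.
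\end{proof}

\subsection{Bounds uniform in the discount factor}
We now fix
\[
\kappa=2M/m\geq2,\qquad \Lambda=5\kappa A,\qquad J=[m/\kappa,\kappa M],
\]
and we let $\cF=C([0,T];[1/\kappa,\kappa]),$ a complete metric space under the supremum norm. This value of $\kappa$ is chosen with the uniqueness proof in mind. From here on, $C$ denotes constants which depend only on the data.

\begin{theorem}\label{givenF}
There is $T_{*}>0,$ depending only on the data, such that for $T\in(0,T_{*})$ and $f\in\cF,$ equations \eqref{WEq}, \eqref{GEq} have exactly one solution $(W,G)\in X^{s+1}(\Omega)\times X^{s}(\Omega)$ with $W>0.$ At every time it has the following properties.
\begin{enumerate}
\item[(a)] $\|W\|_{s+1}+\|G\|_{s}\leq C,$ $m\leq W\leq M,$ and $G$ is a probability density.
\item[(b)] $W=w_{\infty}$ for $|x|>A+CT,$ and $G=0$ for $|x|>q(0)A+CT.$
\item[(c)] The solutions corresponding to $f_{1},f_{2}\in\cF$ satisfy
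\[
\|W_{1}-W_{2}\|_{1}+\|G_{1}-G_{2}\|_{0}\leq C\|f_{1}-f_{2}\|_{\infty}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We take $T_{*}\leq1$ with $|\rho|T_{*}\leq\log2,$ so that $1/(2\kappa)\leq q\leq2\kappa.$ The initial value in \eqref{GEq} is then supported in $|x|<2\kappa A,$ is bounded in $H^{s},$ and is a Lipschitz function of $q(0)$ with values in $L^{2}.$

Choose $h\in C^{\infty}(\mathbb{R})$ equal to $H'$ on $J.$ After reversing time, apply Lemma \ref{galerkinLemma} with $k=s+1$ to
\[
F(t,\phi)=\cL\phi+q\,(z+h(f\phi))\partial_{x}\phi.
\]
Lemma \ref{energyLemma} provides a constant $C_{0}$ depending only on the data, so for $T_{*}$ small we obtain $W\in X^{s+1}$ with $\|W\|_{s+1}\leq C.$ The functions $W-M$ and $m-W$ satisfy the same linear equation as $W,$ and Lemma \ref{comparisonLemma} gives $m\leq W\leq M.$ Therefore $fW$ takes values in $J,$ and $W$ solves \eqref{WEq}.

Now $b\in X^{s+1}$ is known and $\|b\|_{s+1}\leq C,$ so the coefficients of the linear equation \eqref{GEq} are bounded in $H^{s}.$ After a further reduction of $T_{*},$ Lemmas \ref{energyLemma} and \ref{galerkinLemma} with $k=s$ give a solution $G\in X^{s}$ with $\|G\|_{s}\leq C.$ Integrating \eqref{GEq} shows that $\int G=1,$ and Lemma \ref{comparisonLemma} gives $G\geq0$ and (b).

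For (c), let $\delta=\|f_{1}-f_{2}\|_{\infty}$ and denote differences by bars, so that $\bar{W}=W_{1}-W_{2}.$ Then
\[
-\partial_{t}\bar{W}=\cL\bar{W}+b_{1}\partial_{x}\bar{W}+\bar{b}\,\partial_{x}W_{2},\qquad
\partial_{t}\bar{G}=\cL^{*}\bar{G}-\partial_{x}(b_{1}\bar{G})-\partial_{x}(\bar{b}G_{2}).
\]
The functions $W_{i}$ and $G_{i}$ are bounded in $C^{2},$ and $H'$ and $H''$ are Lipschitz on $J.$ Hence
\[
\|\bar{b}\,\partial_{x}W_{2}\|_{1}+\|\partial_{x}(\bar{b}G_{2})\|_{0}\leq C\|\bar{b}\|_{1}\leq C(\|\bar{W}\|_{1}+\delta).
\]
Lemma \ref{energyLemma}, with $k=1$ and with $k=0,$ now yields
\[
-\frac{d}{dt}\|\bar{W}\|_{1}^{2}\leq C\big(\|\bar{W}\|_{1}^{2}+\delta^{2}\big),\qquad
\frac{d}{dt}\|\bar{G}\|_{0}^{2}\leq C\big(\|\bar{G}\|_{0}^{2}+\|\bar{W}\|_{1}^{2}+\delta^{2}\big).
\]
We have $\bar{W}(T)=0$ and $\|\bar{G}(0)\|_{0}\leq C\delta.$ Gronwall's inequality, applied first backward to $\bar{W}$ and then forward to $\bar{G},$ proves (c).

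The same computation applies to any two solutions in the stated class with the same $f,$ with constants which may depend on those solutions. Since then $\delta=0,$ the two coincide.
\end{proof}

\section{The fixed point}\label{fixedPointSection}

We can now prove the existence theorem of \cite{ambrose}.

\begin{theorem}\label{existenceTheorem}
Assume \textup{(H)}. There is $T_{**}>0,$ depending only on the data, such that for every $T\in(0,T_{**})$ the relaxed problem has a solution. That is, there are $f\in C^{1}([0,T])$ and functions $y$ and $g,$ supported in $(-2A,2A)\times I,$ with
\begin{gather*}
y\in L^{\infty}([0,T];H^{s+1}(D))\cap C([0,T];H^{s'+1}(D)),\\
g\in L^{\infty}([0,T];H^{s}(D))\cap C([0,T];H^{s'}(D))
\end{gather*}
for all $s'<s,$ which satisfy \eqref{fEq}, \eqref{yEq}, and \eqref{gEq} with $r=P/K.$ At every time, $K>0,$ $y+fw_{\infty}>0,$ and $g$ is a probability density.
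\end{theorem}

\begin{proof}
Let $T<T_{*}.$ Given $f\in\cF,$ take $(W,G)$ from Theorem \ref{givenF}, form
\[
K=\int_{\Omega}fWH''(fW)G,\qquad N=\int_{\Omega}\Big(\mu+\tfrac{1}{2}\sigma^{2}H'''(fW)(f\partial_{z}W)^{2}\Big)G,
\]
and let $\Phi(f)$ be the right-hand side of \eqref{fixedPoint}. Both $K$ and $N$ are continuous in time, and by (a),
\[
K\geq\min_{p\in J}pH''(p)>0.
\]
Each integrand is the bounded function $G$ times a smooth function of $(z,f,W,\partial_{z}W),$ and these arguments stay in a fixed compact box. So by (a) and (c),
\[
\left|\frac{N}{K}\right|\leq C,\qquad \left|\frac{N_{1}}{K_{1}}-\frac{N_{2}}{K_{2}}\right|\leq C\|f_{1}-f_{2}\|_{\infty}.
\]
It follows that
\[
e^{-CT}\leq\Phi(f)\leq e^{CT},\qquad \|\Phi(f_{1})-\Phi(f_{2})\|_{\infty}\leq CTe^{CT}\|f_{1}-f_{2}\|_{\infty}.
\]
For small $T,$ then, $\Phi$ is a contraction of $\cF$ into itself and has exactly one fixed point $f.$ This $f$ is $C^{1}$ and satisfies \eqref{fEq} with $r=\rho+N/K.$

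It remains to return to the original variables. Since $|r|\leq C,$ we have $|q-1|\leq CT.$ By (b), for small $T$ the functions $W-w_{\infty}$ and $G$ vanish when $\frac{3}{2}Aq(t)\leq|x|\leq\Lambda.$ Extend them by zero from $[-\Lambda,\Lambda]\times I$ to $\mathbb{R}\times I,$ define $w$ and $g$ by \eqref{change}, and set $y=w-fw_{\infty}.$ Then $y$ and $g$ vanish for $|a|\geq\frac{3}{2}A,$ $w$ is positive, and $g$ is a probability density. Dilation by a positive continuous factor preserves boundedness in $H^{k}$ and continuity in $L^{2},$ so $y\in X^{s+1}(D)$ and $g\in X^{s}(D).$ By Section \ref{changeSection}, equations \eqref{yEq}, \eqref{gEq}, and \eqref{rEq} hold.
\end{proof}

\section{Uniqueness}\label{uniquenessSection}

Since $\Phi$ has only one fixed point, we need only show that the discount factor of every solution lies in $\cF.$ This follows from the conservation of $\cQ.$

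\begin{theorem}\label{uniquenessTheorem}
Assume \textup{(H)}. There is $T_{***}>0,$ depending only on the data, such that for $T\in(0,T_{***})$ the relaxed problem has only one solution with $y\in X^{s+1}(D),$ $g\in X^{s}(D),$ $f\in C^{1}([0,T]),$ and with $y$ and $g$ supported in $(-2A,2A)\times I.$
\end{theorem}

\begin{proof}
As $H'$ is strictly increasing, we may choose $T_{***}\in(0,T_{**}]$ such that
\[
T_{***}\|\mu\|_{\infty}\leq\min\{H'(2M)-H'(M),\ H'(m)-H'(m/2)\}.
\]
Consider any solution of the relaxed problem with $T<T_{***}.$ By \eqref{fEq} we have $f>0,$ so \eqref{change} defines a solution $(W,G)$ of \eqref{WEq}, \eqref{GEq}, with $W-w_{\infty}$ and $G$ supported in $|x|\leq2A\max q.$ Lemma \ref{comparisonLemma}, used with any period long enough to contain this set, gives $m\leq W\leq M$ and $G\geq0.$ Thus $g$ is a probability density, and $E=\int H'(w)g$ satisfies
\[
H'(mf(t))\leq E(t)\leq H'(Mf(t)).
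\]
Because $\cQ=E+\int zg$ is constant, \eqref{test} with $\phi=z$ gives $|E'|=|\int\mu g|\leq\|\mu\|_{\infty}.$ Comparing $E(t)$ with $E(T)$ and recalling that $f(T)=1,$ we find
\begin{gather*}
H'(mf(t))\leq H'(M)+T\|\mu\|_{\infty}\leq H'(2M),\\
H'(Mf(t))\geq H'(m)-T\|\mu\|_{\infty}\geq H'(m/2).
\end{gather*}
Hence $1/\kappa\leq f\leq\kappa,$ that is, $f\in\cF.$

The supports therefore lie in $|x|\leq4\kappa A<\Lambda,$ and $(W,G)$ is the pair which Theorem \ref{givenF} associates with $f.$ By \eqref{fixedPoint}, $f$ is the fixed point of $\Phi.$ This determines $f,$ and with it $W,$ $G,$ $y,$ $g,$ and $r.$
\end{proof}

\section{Discussion}\label{discussionSection}

In the uniqueness argument of \cite{ambrose}, the constant which limits $T$ involves bounds on the two solutions being compared. Theorem \ref{uniquenessTheorem} needs no such bounds. Ambrose's nonexistence result can therefore be stated with a horizon fixed by the data: if
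\[
\cQ_{data}=\int(z+H'(w_{T}))g_{0}\neq0,
\]
then for all sufficiently small $T,$ no solution in the sense of Section \ref{formulationSection} satisfies \eqref{moments}.

The deduction is the one in \cite{ambrose}. A solution satisfying \eqref{moments} has $\cQ\equiv0,$ and so $(\rho-r)K+N=0.$ The proof that $g\geq0$ in Section \ref{uniquenessSection} did not use \eqref{rEq}, so $K>0$ and we have a solution of the relaxed problem. For $T<T_{***}$ it must be the solution constructed in Theorem \ref{existenceTheorem}, for which $w$ takes values in $J$ and $|r|+\|w\|_{C^{2}(D)}\leq C.$ Equation \eqref{wEq} then gives $|w(0)-w_{T}|\leq CT,$ whence $|\cQ_{data}|=|\cQ(0)-\cQ_{data}|\leq CT.$ This is false when $T$ is small.

As in \cite{ambrose}, our solutions stay away from any borrowing limit $a_{min}<-2A.$ A limit which binds would become the moving boundary $x=q(t)a_{min}$ in the variables of Section \ref{changeSection}, and the present argument does not cover that case.

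\end{document}
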